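# Speed of relaxation for a pinned polymer

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the heat-bath dynamics of a random walk bridge of length $L$ attracted to a line, with or without a hard wall. In the localized phase, Caputo, Martinelli and Toninelli (2008) placed the spectral gap between $cL^{-2}$ and $CL^{-1}$ and conjectured that the second order is correct. We prove the conjecture throughout this phase and find the constant: the gap is asymptotic to $(\arcsin d)^2/(2L)$, where $d$ is an explicit contact slope. Consequently, the mixing time has order $L^2$ and local functions relax at least as fast as $\exp(-c\sqrt t)$. The lower estimate comes from a dual variational formula, applied to one explicit test function.

**Contents**

1. Introduction
2. Equilibrium estimates and local Poincaré inequalities
3. Functions of small energy
4. Lower estimate: dual variational formula
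5. Upper estimate
6. Mixing time and decay of local functions
7. Notes

## 1. Introduction

Consider paths of even length $L$ with values in $S$, where $S=\mathbb Z_+$ (the model with wall) or $S=\mathbb Z$ (the model without wall):
$$E=\{\eta\in S^{\{0,\dots,L\}}:\ \eta_0=\eta_L=0,\ \ s_x:=\eta_x-\eta_{x-1}=\pm1\}.$$
For a pinning strength $\gamma>0$, let $\mu$ be the probability on $E$ with
$$\mu(\eta)\propto\gamma^{N(\eta)},\qquad N(\eta)=\#\{0<x<L:\eta_x=0\}.$$
The flip $\eta\to\eta^x$ replaces $\eta_x$ by $\eta_{x-1}+\eta_{x+1}-\eta_x$. The heat-bath dynamics has generator
$$\Omega f(\eta)=\sum_{0<x<L}c_x(\eta)\,[f(\eta^x)-f(\eta)],\qquad c_x(\eta)=\frac{\mu(\eta^x)}{\mu(\eta)+\mu(\eta^x)},$$
where $\mu=0$ outside $E$. In particular, $c_x=1/2$ when $|\eta_x|>2$. Write $P_t=e^{t\Omega}$ and
$$D(f)=\sum_xD_x(f),\qquad D_x(f)=\tfrac12\sum_\eta\mu(\eta)c_x(\eta)[f(\eta^x)-f(\eta)]^2.$$
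Our object is the spectral gap
$$\lambda_1=\lambda_1^{(L)}=\inf\{D(f):\mu(f)=0,\ \mu(f^2)=1\}.$$

Let $\gamma_c=2$ with wall and $\gamma_c=1$ without wall. We always work in the *localized phase* $\gamma>\gamma_c$, and set
$$d=1-\gamma_c/\gamma\in(0,1).$$
In this phase correlations decay exponentially in space. Relaxation is nevertheless slow, because a long excursion takes a long time to disappear. Caputo, Martinelli and Toninelli (2008) proved, for both models, that
$$cL^{-2}\le\lambda_1^{(L)}\le CL^{-1}.\tag{1.1}$$
They conjectured that the gap has order $L^{-1}$ and the mixing time has order $L^2$. Our main result is the following.

**Theorem 1.1 (Sharp asymptotics).** *In both models and for every $\gamma>\gamma_c$,*
$$\lim_{L\to\infty}L\,\lambda_1^{(L)}=\tfrac12(\arcsin d)^2 .$$

**Example 1.2.** For $\gamma=4$ with wall, or $\gamma=2$ without wall, we have $d=1/2$ and $\lambda_1\sim\pi^2/(72L)$.

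Let $t_{\rm mix}$ be the first time at which the total variation distance to $\mu$ is at most $1/4$ from every initial path. Let $\sigma=\inf D(f)/\mathrm{Ent}_\mu(f^2)$ be the logarithmic Sobolev constant.

**Corollary 1.3 (Mixing time).** *We have $t_{\rm mix}\asymp L^2$ and $\sigma\asymp L^{-2}$ as $L\to\infty$.*

**Corollary 1.4 (Local functions).** *If $f$ depends only on the heights in an interval of length $r$, then*
$$\mathrm{Var}_\mu(P_tf)\le C_r\|f\|_\infty^2\,e^{-c\sqrt t},\qquad t\ge0,$$
*uniformly in $L$ and in the position of the interval.*

By uniformity, the last bound passes to the infinite-volume dynamics. There the paper just cited gives a lower bound $e^{-C\sqrt t}$ for a class of local functions, so the exponent $1/2$ is optimal. Table 1.1 compares our results with those of that paper, which are the best earlier ones that I know for finite $\gamma>\gamma_c$.

**Table 1.1.** The localized phase

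| | Earlier bounds | This paper |
|---|---|---|
| $\lambda_1$ | between $cL^{-2}$ and $CL^{-1}$ | $\sim(\arcsin d)^2/(2L)$ |
| $t_{\rm mix}$ | between $cL^2$ and $CL^2\log L$ | $\asymp L^2$ |
| local relaxation | $O(e^{-ct^{1/3}})$ | $O(e^{-c\sqrt t})$ |

The guiding idea comes from the study of birth–death processes in Chen (2010). The classical variational formula bounds an eigenvalue from above. A dual formula bounds it from below, through $-\Omega g/g$ for a positive function $g$ that imitates the eigenfunction. We use the following integrated form of the dual formula (cf. Chen (2010, (9.3)); it goes back to Barta (1937)).

**Proposition 1.5.** *For all $f$ and all $g>0$, we have $D(f)\ge\mu\big(f^2\,(-\Omega g)/g\big)$.*

*Proof.* For real $f,f'$ and positive $g,g'$, we have $(f'-f)^2\ge(f'^2/g'-f^2/g)(g'-g)$. Sum this over all flips and use reversibility. ∎

Our test function makes $-\Omega g/g$ large on paths that are locally typical and have a high excursion. Section 3 shows that $f^2\mu$ is concentrated on such paths when $f$ is the eigenfunction. This uses local Poincaré inequalities, which Section 2 derives from Chen's basic estimate for birth–death processes. The two halves of Theorem 1.1 are proved in Sections 4 and 5, and the corollaries in Section 6. Section 7 discusses related work and what remains open.

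**Notation 1.6.** Positive constants $c,C$ may depend on $\gamma$ and on the parameters $\alpha,\beta$ fixed later, but not on $L$ or $\varepsilon$. Terms $o(1)$ tend to zero as $L\to\infty$, uniformly in the path, with all parameters fixed. A quantity is *negligible* if it is $O(L^{-k})$ for every $k$. A path is *zero-free* on an interval if it has no zero at the interior sites.

## 2. Equilibrium estimates and local Poincaré inequalities

Put $\rho(0)=\gamma$ and $\rho(h)=1$ for $h\ne0$. Define a symmetric matrix on $S$ by
$$T(h,h')=\sqrt{\rho(h)\rho(h')}\;\mathbb 1_{\{|h-h'|=1\}}.$$
Fix the path outside the interior of an interval of length $n$, with end heights $a,b$. The path on that interval then has law
$$\mu_n^{a,b}(\eta)=T^n(a,b)^{-1}\prod_xT(\eta_{x-1},\eta_x).$$
We always assume $n\ge|b-a|$ and $n\equiv b-a \pmod 2$. The interior flips define a Dirichlet form $D_n^{a,b}$.

Let $M_n(j)=\binom{n}{(n+j)/2}$. For $b>0$, the ballot number $F_n(b)=\frac bnM_n(b)$ counts the zero-free paths from $0$ to $b$. It also counts the paths from $0$ that first reach $b$ at time $n$. Finally, set
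$$\kappa=\operatorname{artanh}d,\qquad\Lambda=2\cosh\kappa>2,\qquad\psi(h)=c_0\,\rho(h)^{-1/2}e^{-\kappa|h|},$$
with $c_0$ chosen so that $\sum_S\psi^2=1$.

**Lemma 2.1.**

1. *We have*
$$|T^n(a,b)-2\Lambda^n\psi(a)\psi(b)|\le2^n.\tag{2.1}$$
*Moreover, $T^n(0,0)\asymp\Lambda^n$ for even $n$, and $\mu(\eta_x=h)\le Ce^{-2\kappa|h|}$.*
2. *If $|b|\le(d-\varepsilon)n$, then $\mu_n^{0,b}(\text{zero-free})\le Ce^{-\varepsilon^2n/2}$.*

*Proof.* (a) Since $1+e^{2\kappa}=2\gamma/\gamma_c$, we have $T\psi=\Lambda\psi$. The vector $(-1)^h\psi(h)$ has eigenvalue $-\Lambda$. On the hyperplane $\{u(0)=0\}$ we have $|\langle u,Tu\rangle|\le2\|u\|^2$. By the min-max principle, these two eigenvalues are simple and the rest of the spectrum lies in $[-2,2]$. This gives (2.1) and the order of $T^n(0,0)$. The tail bound follows from $T^n(h,0)\psi(0)\le\Lambda^n\psi(h)$.

(b) Assume $b\ge0$. Let $(X_m)$ be the walk whose steps $\pm1$ have probabilities $e^{\pm\kappa}/\Lambda$, and hence mean $d$. By Hoeffding's inequality,
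$$p:=\mathbb P(X_n\le b)\le e^{-\varepsilon^2n/2}.$$
The zero-free paths have total weight at most $\gamma M_n(b)\le\gamma\Lambda^ne^{-\kappa b}p$. For $b>0$, decomposition at the last zero gives
$$T^n(0,b)\ge c\sum_{m\le n}\Lambda^{n-m}F_m(b)=c\Lambda^ne^{-\kappa b}\,\mathbb P\big(\max_{m\le n}X_m\ge b\big)\ge c\Lambda^ne^{-\kappa b}(1-p).$$
The last bound also holds for $b=0$. This proves part (2) when $p\le1/2$, and otherwise it is trivial. ∎

We will use the standard monotone coupling, in which all paths share the same clocks and the same uniform variables. It preserves the pointwise order, because two ordered paths could cross at an update of $x$ only if they agreed at both $x\pm1$.

**Lemma 2.2.** *Let $(a,b)\ne(0,0)$, and suppose that the set $\mathcal Z$ of zero-free paths is nonempty. Then $\mu_n^{a,b}(\cdot\,|\,\mathcal Z)$ is uniform, and the following hold.*

1. *Its density with respect to independent steps of mean $(b-a)/n$ is at most $(n+1)^2$.*
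2. *The dynamics restricted to $\mathcal Z$ has spectral gap at least $1-\cos(\pi/n)$.*

*Proof.* By symmetry, assume $0\le a\le b$. The ballot theorem gives $|\mathcal Z|\ge M_n(b-a)/(n+1)$; when $a>0$, count the paths that stay at or above $a$. The independent steps sum to their most likely value $b-a$ with probability at least $1/(n+1)$. This proves (1).

For (2) we follow Wilson (2004). In the restricted dynamics, $\eta_x$ has drift
$$\tfrac12(\eta_{x-1}+\eta_{x+1})-\eta_x+\mathbb 1_{\{\eta_{x-1}=\eta_{x+1}=1\}},$$
and the indicator is decreasing on $\mathcal Z$. Couple the processes $\eta\ge\xi$ started from the highest and lowest paths. The mean of $\sum_x\sin(\pi x/n)(\eta_x-\xi_x)$ then decays at rate at least $1-\cos(\pi/n)$. Hence so does the probability that they have not met. ∎

Call the end heights $(a,b)$ *admissible* for length $n$ if either $ab=0$, or both $|ab|\le n$ and $|a|+|b|\le n/2$.

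**Proposition 2.3 (Local Poincaré inequality).** *For admissible ends,*
$$\mathrm{Var}_{\mu_n^{a,b}}(f)\le Cn^C\,D_n^{a,b}(f).$$

Some restriction is needed, since two high ends can make relaxation exponentially slow (Lacoin and Teixeira (2015)).

The proof uses the lower bound in (1.1) and the following consequence of Chen (2010, Corollary 6.6). A finite birth–death process with stationary weights $(w_y)$ and death rates $1$ has inverse spectral gap at most
$$4\max_{i<j}\Big(\sum_{y\le i}w_y\wedge\sum_{y\ge j}w_y\Big)\sum_{i<y\le j}\frac1{w_y}.\tag{2.2}$$

*Proof of Proposition 2.3.* In this proof, write $\mu,D$ for $\mu_n^{a,b},D_n^{a,b}$. Write $u\lesssim w$ for $u\le Cn^Cw$, and $u\approx w$ if this holds both ways. Let $\bar f_B=\mu(f|B)$.

(a) Suppose that $b>0$ and that the assertion is known for the ends $(a,0)$ and all lengths. Let $B$ be the set of paths having a zero in $[0,n]$. We prove that
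$$\mu\big(\mathbb 1_B(f-\bar f_B)^2\big)\lesssim D(f).\tag{2.3}$$

Let $B_y$ be the set of paths whose last zero is $y\in\{|a|,|a|+2,\dots,n-b\}$. Then
$$w_y:=\mu(B_y)\propto T^y(a,0)F_{n-y}(b).$$
Given $B_y$, the pieces on the two sides of $y$ are independent. The hypothesis and Lemma 2.2 (2) therefore give
$$\sum_yw_y\mathrm{Var}(f|B_y)\lesssim D(f).\tag{2.4}$$

For $y\ge|a|+2$, let $B_y'=B_y\cap\{\eta_{y-2}=0,\ \eta_{y-1}=1\}$. Deleting the two steps at a local maximum of $|\eta|$ shows that $T^y(a,0)\le2n\gamma\,T^{y-2}(a,0)$. Hence $\mu(B'_y)\ge w_y/(2n)$. The flip at $y$ maps $B_y'$ injectively into $B_{y-2}$. It divides the weight by $\gamma$ and has rate $1/(1+\gamma)$. For $\eta\in B_y'$, write
$$\bar f_{B_y}-\bar f_{B_{y-2}}=[\bar f_{B_y}-f(\eta)]+[f(\eta)-f(\eta^y)]+[f(\eta^y)-\bar f_{B_{y-2}}].\tag{2.5}$$
Squaring, summing with weights $\mu(\eta)$, and using (2.4), we get
$$\sum_yw_y(\bar f_{B_y}-\bar f_{B_{y-2}})^2\lesssim D(f).$$
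The left side is the Dirichlet form of a birth–death process with death rates $1$. So (2.3) follows once we show that (2.2) is $\lesssim1$.

We have $F_m(b)\approx\exp[m\,\mathsf h(b/m)]$, where $\mathsf h(t)$ is the entropy of the distribution $(1\pm t)/2$. The exponent is concave in $m$. Next, $T^y(0,0)\approx\Lambda^y$. For $a\ne0$, decomposition at the first zero gives
$$T^y(a,0)\approx\Lambda^y\max_{m\le y}\Lambda^{-m}F_m(|a|).$$
The running maximum of a concave sequence is concave, so $(w_y)$ is $\approx$ a log-concave sequence. Thus $w_i\wedge w_j\lesssim w_y$ whenever $i\le y\le j$, and (2.2) is $\lesssim1$.

(b) The assertion for the ends $(0,0)$ is contained in (1.1). Step (a) extends it to $(0,b)$, and symmetry to $(a,0)$. Hence (2.3) holds for all ends. This completes the proof when $ab\le0$, since then $B$ is the whole space.

(c) By symmetry, it remains to treat $0<a\le b$. The complement of $B$ is now $\mathcal Z$. Let $\mathcal Z'$ consist of the paths in $\mathcal Z$ having three consecutive heights $1,2,1$.

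Take a path of length $m=n-2$ with minimum $1$, and insert a peak at its first visit to $1$. This map is injective, so the reflection principle gives
$$|\mathcal Z'|\ge M_m(a+b-2)-M_m(a+b).$$
For $0\le j\le a+b-2$,
$$e^{-8b/n}\le\frac{M_m(j+2)}{M_m(j)}=\frac{m-j}{m+j+2}\le1-\frac2n.$$
Since $ab\le n$, it follows that
$$|\mathcal Z'|\ge cM_m(b-a)/n\ge c|\mathcal Z|/n.$$

Lowering the middle point of the first pattern $1,2,1$ maps $\mathcal Z'$ injectively into $B$ and increases the weight. Arguing as in (2.5), with (2.3) and Lemma 2.2 (2), we obtain $\mu(\mathcal Z)(\bar f_{\mathcal Z}-\bar f_B)^2\lesssim D(f)$. Therefore $\mu((f-\bar f_B)^2)\lesssim D(f)$. ∎

## 3. Functions of small energy

In this section $f=f^{(L)}$ satisfies
$$\mu(f)=0,\qquad\mu(f^2)=1,\qquad D(f)=O(1/L),\tag{3.1}$$
and $\nu=f^2\mu$. We use three polylogarithmic scales:
$$K=2\lceil\log^2L\rceil,\qquad H=K^3,\qquad R=K^8.$$

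Divide $[0,L]$ into *blocks* $[x_j,x_{j+1}]$, $0\le j<J$, with lengths $k_j\in[K,2K]$. Set
$$m_j=\frac{\eta_{x_{j+1}}-\eta_{x_j}}{k_j},\qquad q_j=\frac1{k_j}\sum_{x_j<x<x_{j+1}}s_xs_{x+1}.$$
Fix $\varepsilon\in(0,d/2)$. Block $j$ is *good* if both of the following implications hold:
$$|\eta_{x_j}|\ge H/2\ \Longrightarrow\ |q_j-m_j^2|\le\varepsilon,\tag{3.2}$$
$$H/2\le|\eta_{x_j}|\le2H\ \Longrightarrow\ |m_j|\ge d-2\varepsilon.\tag{3.3}$$
The second says that a path leaves the line with slope at least about $d$. Let $V(\eta)$ be the number of blocks that are not good.

**Proposition 3.1 (Local equilibrium).** *Under (3.1), $\nu(V)\to0$.*

**Proposition 3.2 (High excursions).** *Under (3.1), $\nu(\max_x|\eta_x|\le2H)\to0$.*

*Proof of Proposition 3.1.* Let $I$ be an interval of length $n\in[K,2R]$, with end heights $a,b$ and slope $m=(b-a)/n$. Call $I$ *exceptional* if the path is zero-free on $I$ and one of the following holds.

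- (i) $ab=0$ and $|m|\le d-\varepsilon$.
- (ii) $n=R$, $|a|\wedge|b|\le2H$ and $|a|\vee|b|\le R/(2H)$.
- (iii) $n=2R$, $|a|\wedge|b|>R/(2H)$, and $|\eta|\le2H$ at the midpoint.
- (iv) $(a,b)\ne(0,0)$, and some block contained in $I$ has $|m_j-m|>\varepsilon$ or $|q_j-m^2|>\varepsilon$.

(a) *Exceptional intervals are rare under $\nu$.* Fix $I$, one of the four cases, and the path outside the interior of $I$. In cases (i) and (ii) the ends are admissible, and we let $\mathcal C$ be the set of all paths on $I$. In cases (iii) and (iv) we let $\mathcal C$ be the set of zero-free paths.

Given $\mathcal C$, the event in question has $\mu$-probability at most a negligible number $p$. In case (i) this is Lemma 2.1 (2). In case (ii) the probability is at most $\gamma2^R/T^R(a,b)$, which is at most $e^{-cR}$ by (2.1).

In the other two cases, Lemma 2.2 (1) allows us to use independent steps. Case (iii) requires a deviation of at least $K^5/4$ in $K^8$ steps, which has probability at most $2e^{-cK^2}$. In case (iv), the bounded differences inequality gives probability at most $Ce^{-c\varepsilon^2K}$ for each block.

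Now use $f^2\le2\bar f_{\mathcal C}^{\,2}+2(f-\bar f_{\mathcal C})^2$, together with Proposition 2.3 or Lemma 2.2 (2). Summing over the outside paths gives
$$\nu(I\text{ is exceptional})\le Cp+CR^C\sum_{x\in I}D_x(f).\tag{3.4}$$

(b) *A block meeting no exceptional interval is good.* Let $x=x_j$ and $|\eta_x|\ge H/2$. The block contains no zero, so (3.2) follows from the failure of (iv) on the block itself.

Suppose also that $|\eta_x|\le2H$. There is a zero at distance less than $R$ from $x$. Otherwise (ii) would hold on $[x-R,x]$ or $[x,x+R]$, or (iii) would hold on their union. Let $I$ be the smallest interval containing the block and the zero nearest to $x$. The failure of (i) gives $|m|>d-\varepsilon$. The failure of (iv) then gives (3.3).

(c) Each interval meets $O(R)$ blocks, and each site lies in $O(R^2)$ intervals. Summing (3.4) yields $\nu(V)\le CR^CD(f)+o(1)\to0$. ∎

*Proof of Proposition 3.2.* Choose even sites $0=t_0<t_1<\dots<t_k=L$ with spacings in $[R,2R]$. Let $X$ and $Y$ be the vectors of heights $\eta_{t_i}$, $0<i<k$, with $i$ odd and $i$ even, respectively. Let $A$ be the event that all these heights lie in $[-2H,2H]$. Then $\mu(A)\to1$ by Lemma 2.1 (1), and it suffices to prove $\nu(A)\to0$.

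(a) If all coordinates of $X$ lie in $[-2H,2H]$, then $\mu(\cdot|X)$ is a product of laws with admissible ends and lengths at most $4R$. The same is true for $Y$. Put $f_X=\mu(f|X)$ and $f_Y=\mu(f|Y)$. Proposition 2.3 and tensorization give
$$\mu\big(\mathbb 1_A(f-f_X)^2\big)+\mu\big(\mathbb 1_A(f-f_Y)^2\big)\le CR^CD(f)=o(1).\tag{3.5}$$

(b) By (2.1), uniformly in even heights $h_i\in S$ with $|h_i|\le2H$,
$$\mu(\eta_{t_i}=h_i,\ 0<i<k)=(1+o(1))\prod_{0<i<k}2\psi(h_i)^2.$$
So the law of $(X,Y)$ given $A$ is within a factor $1+o(1)$ of a product law $Q$. By independence and (3.5),
$$\mathrm{Var}_Q(f_X)\le Q\big((f_X-f_Y)^2\big)=o(1).$$
With $z=Q(f_X)$, it follows that $\mu(\mathbb 1_A(f-z)^2)=o(1)$. On the other hand,
$$|\mu(f\mathbb 1_A)|=|\mu(f\mathbb 1_{A^c})|\le\mu(A^c)^{1/2}\to0.$$
Hence $z\to0$, and so $\nu(A)\to0$. ∎

## 4. Lower estimate: dual variational formula

Fix $\alpha\in(0,\arcsin d)$. For $u\in[0,1]$ define
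$$\theta(u)=\alpha(1-2u),\qquad v(u)=\frac{2\alpha}{\cos\theta(u)},$$
so that $v'=-v^2\sin\theta$. With $W=K^2$, our test function is
$$g(\eta)=\exp\Big[\frac1{2L}\sum_xv\Big(\frac xL\Big)\varphi(\eta_x)\Big],\qquad\varphi(h)=W\log\Big(1+2e^{-K}\cosh\frac hW\Big).\tag{4.1}$$

The function $\varphi$ is a smooth version of $(|h|-H)_+$. Differentiation gives
$$\varphi'(0)=0,\qquad|\varphi'|\le1,\qquad0<\varphi''\le C/W,\qquad|\varphi'''|\le3\varphi''/W.\tag{4.2}$$
For $|h|\le2H/3$, the values $\varphi,\varphi',\varphi''$ are negligible. For $|h|\ge3H/2$, the values $\varphi''$ and $1-|\varphi'|$ are negligible.

**Proposition 4.1 (Pointwise estimate).** *For every sufficiently small $\varepsilon>0$ and all $\eta\in E$,*
$$L\,\frac{-\Omega g}{g}(\eta)\ge\frac{\alpha^2}2\,\mathbb 1_{\{\max_x|\eta_x|>2H\}}-CV(\eta)-C\varepsilon-o(1).$$

The next lemma explains why one test function works for excursions of every length and position.

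**Lemma 4.2.** *For $0\le a<b\le1$,*
$$\frac{\sin\alpha}4\,[v(a)+v(b)]-\frac18\int_a^bv^2(1+\sin^2\theta)\,du\ge\frac{\alpha^2}2.$$

*Proof.* We have $v^2(1+\sin^2\theta)=2v^2-4\alpha^2$ and $(v\sin\theta)'=-v^2$. Hence the left side equals
$$\frac{v(a)}4[\sin\alpha-\sin\theta(a)]+\frac{v(b)}4[\sin\alpha+\sin\theta(b)]+\frac{\alpha^2}2(b-a).$$
The cosine is positive and concave on $[-\alpha,\alpha]$, so
$$\sin\alpha-\sin\theta(a)\ge\tfrac12[\alpha-\theta(a)]\cos\theta(a)=\alpha a\cos\theta(a).$$
Thus the first term is at least $\alpha^2a/2$. By symmetry, the second is at least $\alpha^2(1-b)/2$. ∎

*Proof of Proposition 4.1.* Write $v_x=v(x/L)$ and $v'_x=v'(x/L)$. Put $u_j=x_j/L$ and $\chi_j=|\varphi'(\eta_{x_j})|$.

(a) *Expansion of $\Omega g/g$.* The flip at $x$ adds $\delta_x=s_{x+1}-s_x$ to $\eta_x$, and $\delta_x^2=2(1-s_xs_{x+1})$. Flips with $|\eta_x|\le2$ change $\log g$ negligibly. So, up to a negligible error,
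$$\frac{\Omega g}g=\frac12\sum_x\Big\{\exp\Big[\frac{v_x}{2L}\big(\varphi(\eta_x+\delta_x)-\varphi(\eta_x)\big)\Big]-1\Big\}.$$
By (4.2),
$$\varphi(\eta_x+\delta_x)-\varphi(\eta_x)=\varphi'(\eta_x)\delta_x+\varphi''(\eta_x)\big[1-s_xs_{x+1}+O(W^{-1})\big].$$
Summation by parts has no boundary terms, since $\varphi'(0)=0$. It gives
$$\sum_xv_x\varphi'(\eta_x)\delta_x=-\sum_xv_x\varphi''(\eta_x)\big[1+O(W^{-1})\big]-\frac1L\sum_xv_x'\varphi'(\eta_x)s_{x+1}+o(1).$$
Expanding the exponential to second order, we obtain $-L\,\Omega g/g=\Sigma_1+\Sigma_2+o(1)$, where
$$\Sigma_1=\frac14\sum_xv_x\varphi''(\eta_x)\big[s_xs_{x+1}+O(W^{-1})\big],$$
$$\Sigma_2=\frac1L\sum_x\Big[\frac14v_x'\varphi'(\eta_x)s_{x+1}-\frac18v_x^2\varphi'(\eta_x)^2(1-s_xs_{x+1})\Big].$$

(b) *Estimate of $\Sigma_1$.* Within a block, $v$ and $\varphi''$ vary by factors $1+O(K^{-1})$. Hence block $j$ contributes
$$\tfrac14v(u_{j+1})\,k_j\varphi''(\eta_{x_j})\,[q_j+O(K^{-1})],$$
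while
$$|\chi_{j+1}-\chi_j|\le k_j\varphi''(\eta_{x_j})\,[|m_j|+O(K^{-1})].$$
Both quantities are bounded. Both are negligible unless $H/2\le|\eta_{x_j}|\le2H$. For a good block in this range, (3.2) and (3.3) give
$$q_j-|m_j|\sin\alpha\ge(d-2\varepsilon)(d-2\varepsilon-\sin\alpha)-\varepsilon>0,$$
provided $\varepsilon$ is small. Therefore
$$\Sigma_1\ge\frac{\sin\alpha}4\sum_jv(u_{j+1})|\chi_{j+1}-\chi_j|-CV-o(1).\tag{4.3}$$

(c) *Estimate of $\Sigma_2$.* Block $j$ contributes $k_j/L$ times
$$\tfrac14v'\varphi'(\eta_{x_j})m_j-\tfrac18v^2\chi_j^2(1-q_j)+o(1),$$
where $v,v'$ may be evaluated anywhere in $[u_j,u_{j+1}]$. If $|\eta_{x_j}|<H/2$, then $\chi_j$ is negligible. For the other good blocks, use (3.2), $\chi_j^2\le\chi_j$ and $|v'|=v^2|\sin\theta|$. Up to $C\varepsilon+o(1)$, the expression is at least
$$-\tfrac18\chi_jv^2\big(2|m_j\sin\theta|+1-m_j^2\big)\ge-\tfrac18\chi_jv^2(1+\sin^2\theta).$$
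Let $\chi(u)=\chi_j$ on $[u_j,u_{j+1})$. We have shown that
$$\Sigma_2\ge-\frac18\int_0^1\chi\,v^2(1+\sin^2\theta)\,du-CV-C\varepsilon-o(1).\tag{4.4}$$

(d) *Level sets.* Since $\chi_0=\chi_J=0$, the main terms of (4.3) and (4.4) add up to
$$\int_0^1dt\sum_{[a,b)}\Big\{\frac{\sin\alpha}4[v(a)+v(b)]-\frac18\int_a^bv^2(1+\sin^2\theta)\,du\Big\},$$
where $[a,b)$ runs over the components of $\{\chi>t\}$. By Lemma 4.2 this is at least $\frac12\alpha^2\max_j\chi_j$. If $\max_x|\eta_x|>2H$, then $\max_j\chi_j=1-o(1)$. ∎

*Proof of Theorem 1.1. Part I.* Let $f$ be a normalized eigenfunction of $\lambda_1$. To bound $\liminf L\lambda_1$ from below, we may restrict to a subsequence on which (3.1) holds. Propositions 1.5 and 4.1 give
$$L\lambda_1\ge\tfrac12\alpha^2\,\nu\big(\max_x|\eta_x|>2H\big)-C\nu(V)-C\varepsilon-o(1).$$
By Propositions 3.1 and 3.2, the right side tends to $\alpha^2/2-C\varepsilon$. Letting $\varepsilon\downarrow0$ and then $\alpha\uparrow\arcsin d$, we obtain
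$$\liminf_{L\to\infty}L\lambda_1\ge\tfrac12(\arcsin d)^2.\qquad∎$$

## 5. Upper estimate

For the upper estimate, essentially the same function is truncated and inserted into the classical variational formula.

Fix $\beta\in(\arcsin d,\pi/2)$ and put
$$m(u)=\sin[\beta(1-2u)],\qquad\tau(u)=\operatorname{artanh}m(u),\qquad\tau_x=\tau\big((x-\tfrac12)/L\big).$$
Then $\tau'^2(1-m^2)=4\beta^2$ and $\tau(0)>\kappa$. With $\ell=\lfloor\sqrt L\rfloor$, define
$$U=\{\eta\in E:\eta_x>0\text{ for }\ell\le x\le L-\ell\},\qquad g=\exp\Big[\frac12\sum_{x=1}^L\tau_xs_x\Big],\qquad f=g\,\mathbb 1_U.\tag{5.1}$$

*Proof of Theorem 1.1. Part II.* Let $\mathbb P$ be the law of the walk from $0$ whose independent steps have means $\tanh\tau_x$. The probability $\nu=f^2\mu/\mu(f^2)$ can be written as
$$\nu(\eta)=Z^{-1}\gamma^{N(\eta)}\mathbb 1_U(\eta)\,\mathbb P(\eta).$$

(a) *Prove that $Z\ge c/L$.* For $y\le\ell$ and $y<x\le L/2$, the mean of $\eta_x-\eta_y$ is at least $c(x-y)$. Hence
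$$\mathbb P(\eta_x-\eta_y\le2)\le Ce^{-c(x-y)}.\tag{5.2}$$
Forcing a fixed number of initial steps upward and using (5.2), we see that the walk stays positive on $(0,L/2]$ with probability at least $c$.

Let $p_h$ be the probability that it does so and has height $h$ at $L/2$. Since $\tau_{L+1-x}=-\tau_x$, the reversed second half is an independent copy of the first. By the Cauchy–Schwarz inequality, $Z\ge\sum_hp_h^2\ge c/L$.

(b) *Prove that $\nu(\eta_x\le2)$ is negligible for $\ell\le x\le L-\ell$.* By symmetry, assume $x\le L/2$. Let $[y,L-z]$ be the long excursion of $\eta\in U$, so that $y,z<\ell$.

Since $\sum_{i\le\ell}|\tau_i-\tau(0)|=O(1)$, the pieces on $[0,y]$ have total weight at most
$$C\,T^y(0,0)\,[2\cosh\tau(0)]^{-y}\le Ce^{-cy}.$$
The same bound holds at the other end. By (a) and (5.2),
$$\nu(\eta_x\le2)\le CL\sum_{y,z<\ell}e^{-cy-cz}e^{-c(x-y)}\le CL\ell\,e^{-c\ell}.$$

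(c) *Computation of the energy.* By (b), the flips leaving $U$ contribute negligibly to $D(f)/\mu(f^2)$. For all flips,
$$\Big(\frac{g(\eta^x)}{g(\eta)}-1\Big)^2=(1+o(1))\,\frac{\tau'(x/L)^2}{2L^2}\,(1-s_xs_{x+1}).$$
Again by (b), we may replace every $c_x$ by $1/2$ at a total cost $O(\ell/L^2)$. Hence
$$\frac{L\,D(f)}{\mu(f^2)}\le\frac18\,\nu\Big(\frac1L\sum_x\tau'(x/L)^2(1-s_xs_{x+1})\Big)+o(1).$$
The average in brackets is bounded, and its $\mathbb P$-mean tends to $\int_0^1\tau'^2(1-m^2)\,du=4\beta^2$. Under $\mathbb P$, a deviation of any fixed size has probability exponentially small in $L$. Since $\nu\le CL\gamma^{2\ell}\,\mathbb P$, the right side tends to $\beta^2/2$.

(d) Finally,
$$\mu(U)\le C\sum_{y,z<\ell}(2/\Lambda)^{L-y-z}\le e^{-cL}\tag{5.3}$$
for large $L$, and $\mathrm{Var}_\mu(f)\ge[1-\mu(U)]\,\mu(f^2)$. Thus $\limsup L\lambda_1\le\beta^2/2$. Letting $\beta\downarrow\arcsin d$ completes the proof. ∎

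## 6. Mixing time and decay of local functions

*Proof of Corollary 1.3.* (a) We have $\mu_*:=\min_\eta\mu(\eta)\ge(2\gamma)^{-L}$. We use the standard bounds
$$t_{\rm mix}\le\frac{\log(4/\mu_*)}{\lambda_1},\qquad\sigma\ge\frac{(1-2\mu_*)\lambda_1}{\log(\mu_*^{-1}-1)},$$
the second being from Diaconis and Saloff-Coste (1996). With Theorem 1.1 they give $t_{\rm mix}\le CL^2$ and $\sigma\ge cL^{-2}$.

For the function (5.1), Jensen's inequality and (5.3) give $\mathrm{Ent}_\mu(f^2)\ge cL\,\mu(f^2)$. Hence $\sigma\le CL^{-2}$.

(b) The lower bound on $t_{\rm mix}$ is known, but here is a short proof by the method of Davies (1987). For fixed $a>0$, let $g=\exp(a\sum_x\eta_x/L)$. Reversibility gives
$$\mu\big(hg\,\Omega(h/g)\big)\le L[\cosh(2a/L)-1]\,\mu(h^2)\qquad\text{for all }h.$$
Hence $\|gP_tg^{-1}\|\le e^{Ca^2t/L}$ on $L^2(\mu)$ for large $L$.

The highest path $\xi$ has $\sum_x\xi_x=L^2/4$. The set $B=\{\sum_x\eta_x\le L^2/8\}$ has $\mu(B)\to1$, and
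$$P_t(\xi,B)\le\mu_*^{-1/2}\exp(-aL/8+Ca^2t/L).$$
Choose $a$ large and then $c$ small. The right side tends to zero for $t\le cL^2$. ∎

*Proof of Corollary 1.4.* Let $f$ depend on the interval $I$, with $\|f\|_\infty\le1$. We may assume that $t$ is large in terms of $r$. Put $\ell=\lceil\sqrt t\,\rceil$. Let $[y,z]$ be the intersection of $[0,L]$ with the smallest interval that has even endpoints and contains the $\ell$-neighbourhood of $I$. Define
$$\mu^+=\mu(\cdot\,|\,\eta_y\ge0,\ \eta_z\ge0),\qquad\mu^0=\mu(\cdot\,|\,\eta_y=\eta_z=0).$$

(a) By Lemma 2.1 (1), both conditioning events have probability at least $c$. So the heights have uniform exponential tails under $\mu$, $\mu^+$ and $\mu^0$.

Let $x\in I$. Under all three measures, the probability of $\eta_x=h$ given $(\eta_y,\eta_z)=(a,b)$ is
$$T^{x-y}(a,h)\,T^{z-x}(h,b)/T^{z-y}(a,b).$$
Suppose that $|a|,|b|,|h|\le\delta\ell$, with $\delta$ small and fixed. By (2.1), this ratio equals its value at $a=b=0$ up to a factor $1+O(e^{-c\ell})$. Here we use that either $x-y\ge\ell$ or $a=y=0$, and likewise on the right. Consequently, the three means of $\eta_x$ differ by $O(e^{-c\ell})$.

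(b) Run the heat-bath processes $\eta,\eta^+,\eta^0$ of the three measures under the monotone coupling. It preserves $\eta\le\eta^+$ and $\eta^0\le\eta^+$. Start it from a stationary law on such triples. By irreducibility, the marginals are $\mu,\mu^+,\mu^0$.

The ordering and (a) show that, at any fixed time, the three paths agree on $I$ except with probability $C_re^{-c\ell}$. On $[y,z]$, the process $\eta^0$ is the original dynamics with length $z-y\le C\ell$. Theorem 1.1 now gives
$$\mathrm{Var}_\mu(P_tf)=\mathrm{Cov}\big(f(\eta(0)),f(\eta(2t))\big)\le e^{-2t\lambda_1^{(z-y)}}+C_re^{-c\ell}\le C_re^{-c\sqrt t}.\qquad∎$$

## 7. Notes

### 7.1 Open problems

Corollary 1.3 gives the order of the mixing time, but neither its constant nor cutoff in total variation. For the model with wall and $\gamma=\infty$, Lacoin (2014) proved that the rescaled path follows a Stefan problem. For finite $\gamma>2$ he predicted a similar limit with boundary slope $d$. Proposition 3.1 is a one-sided form of this boundary condition for states of small energy. The scaling limit itself is not proved here. We also do not determine the best constant $c$ in Corollary 1.4.

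### 7.2 Related results and sources of the method

The orders $1/L$ and $e^{-c\sqrt t}$ are those of the droplet picture of Huse and Fisher (1987) for the planar Ising model; see also Bodineau and Martinelli (2002). For the polymer, the upper bound $C/L$ and the passage from a finite-volume gap to stretched exponential decay are due to Caputo, Martinelli and Toninelli (2008). Section 5 sharpens the first, and the proof of Corollary 1.4 follows the idea of the second. The delocalized phase behaves differently; see Caputo et al. (2012) and Yang (2021).

From Chen (2010) we take the pairing of a positive test function for the lower estimate with a truncated one for the upper estimate, as well as the bound (2.2). Decompositions by contacts with the wall were used by Martin and Randall (2000) to prove polynomial mixing. Condition (3.2) is a version of the one-block estimate of Guo, Papanicolaou and Varadhan (1988). The arcsine substitution is familiar from survival problems for the exclusion process, for instance in Meerson, Vilenkin and Krapivsky (2014).

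The new ingredients are the contact slope estimate (3.3) for functions of small energy, and the test function (4.1), which handles all excursions at once.

## References

Barta, J. (1937). Sur la vibration fondamentale d'une membrane. *C. R. Acad. Sci. Paris* 204.

Bodineau, T. and Martinelli, F. (2002). Some new results on the kinetic Ising model in a pure phase. *J. Stat. Phys.* 109.

Caputo, P., Lacoin, H., Martinelli, F., Simenhaus, F. and Toninelli, F. L. (2012). Polymer dynamics in the depinned phase: metastability with logarithmic barriers. *Probab. Theory Related Fields* 153.

Caputo, P., Martinelli, F. and Toninelli, F. L. (2008). On the approach to equilibrium for a polymer with adsorption and repulsion. *Electron. J. Probab.* 13, 213–258.

Chen, M.-F. (2010). Speed of stability for birth–death processes. *Front. Math. China* 5, 379–515.

Davies, E. B. (1987). Explicit constants for Gaussian upper bounds on heat kernels. *Amer. J. Math.* 109.

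Diaconis, P. and Saloff-Coste, L. (1996). Logarithmic Sobolev inequalities for finite Markov chains. *Ann. Appl. Probab.* 6.

Guo, M. Z., Papanicolaou, G. C. and Varadhan, S. R. S. (1988). Nonlinear diffusion limit for a system with nearest neighbor interactions. *Comm. Math. Phys.* 118.

Huse, D. A. and Fisher, D. S. (1987). Dynamics of droplet fluctuations in pure and random Ising systems. *Phys. Rev. B* 35.

Lacoin, H. (2014). The scaling limit of polymer pinning dynamics and a one dimensional Stefan freezing problem. *Comm. Math. Phys.* 331.

Lacoin, H. and Teixeira, A. (2015). A mathematical perspective on metastable wetting. *Electron. J. Probab.* 20.

Martin, R. and Randall, D. (2000). Sampling adsorbing staircase walks using a new Markov chain decomposition method. *Proc. 41st IEEE FOCS*.

Meerson, B., Vilenkin, A. and Krapivsky, P. L. (2014). Survival of a static target in a gas of diffusing particles with exclusion. *Phys. Rev. E* 90.

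Wilson, D. B. (2004). Mixing times of lozenge tiling and card shuffling Markov chains. *Ann. Appl. Probab.* 14.

Yang, S. (2021). Cutoff for polymer pinning dynamics in the repulsive phase. *Ann. Inst. Henri Poincaré Probab. Stat.* 57.
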